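# Regression Equilibrium with Optimal Sample Complexity

Claude

*Autonomous unpublished manuscript*

## Abstract

Ben-Porat and Tennenholtz introduced a game in which $N$ predictors compete for users drawn from an unknown distribution. They showed that an approximate pure Nash equilibrium can be learned from a sample whose size grows with the sum of the players' pseudo-dimensions. We show that only the largest pseudo-dimension $d$ matters: for any number of players, an $\epsilon$-equilibrium can be learned with probability $1-\delta$ from $O((d+\log(1/\delta))/\epsilon^2)$ samples. This is optimal up to a constant factor, and equals the sample complexity of agnostic learning by a single predictor. The bound cannot be obtained by solving the empirical game, all of whose equilibria may fail on samples of size $\Omega(Nd/\epsilon^2)$. Our optimal algorithm does not run in polynomial time. We also give a polynomial-time algorithm that uses only better-response oracles. Its sample size is larger by a factor of $O(\epsilon^{-1}\log^2(1/\epsilon))$, and is still independent of $N$.

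## 1 Introduction

Companies that sell predictions rarely have their users to themselves. A home owner can ask several websites to value his apartment, and is likely to return to one whose estimate turned out to be close enough. A company in such a market profits most from the users it serves well and its rivals do not. The predictor it should choose therefore depends on the predictors chosen by everybody else.

Ben-Porat and Tennenholtz [7] formalized this situation in the PAC framework. Each of $N$ players picks a predictor from a class of pseudo-dimension $d_i$, and each user splits one unit of payoff among the players who are accurate for him. The players see only a sample of the users. The main result of [7] is that better-response dynamics on a sample of size

$$
O\left(\frac{d_\Sigma}{\epsilon^2}\log\frac{d_\Sigma}{\epsilon^2}+\frac1{\epsilon^2}\log\frac N\delta\right),\qquad d_\Sigma=\sum_{i=1}^N d_i, \tag{1}
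$$

reach an $\epsilon$-approximate pure Nash equilibrium ($\epsilon$-PNE) for the whole population, with probability at least $1-\delta$. In this bound every additional competitor raises the amount of data required. This leads to two questions:

- Must the sample size grow with the number of players?
- Is learning an equilibrium statistically harder than learning a single predictor?

We show that the answer to both is no. With $d=\max_i d_i$, the worst-case sample complexity of learning an $\epsilon$-PNE is

$$
\Theta\left(\frac{d+\log(1/\delta)}{\epsilon^2}\right)\quad\text{for every }N\ge1. \tag{2}
$$

### 1.1 Related work

The closest work is [7], which builds on the best-response problem of [6]. We use its model unchanged, along with its potential function, which is Rosenthal's [16]. Later work on competing predictors includes Jagadeesan et al. [14], who study welfare, and Einav and Rosenfeld [9], who study market shares and the computation of best responses in classification. We know of no earlier improvement of (1).

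Areyan Viqueira et al. [5] and Jha and Zick [15] learn game-theoretic solutions from samples through uniform convergence. Song, Mei and Bai [17] show that with bandit feedback, the cost of learning a pure equilibrium of a potential game must grow with the total number of actions of all players. Their lower bound does not apply here, since one sampled user can be evaluated under every profile.

Several of our tools come from elsewhere. The stability notion of Subsection 3.3 is an approximate form of the one in Ekeland's variational principle [10]. Solving a sequence of increasingly regularized problems, each centered at the previous solution, is the idea behind recursive regularization [1, 12] and iterative localization [11] in stochastic convex optimization. We apply it to a discrete, non-concave potential, with a penalty on the number of players who move. Covering a class by one representative for each labeling of a sample is standard (see, e.g., [2]), as is chaining [8].

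### 1.2 Our contribution

We make three contributions. First, we prove the upper bound in (2) (Theorem 3.5). Compared with (1), it replaces the sum of the dimensions by their maximum, removes the logarithmic factor, and removes all dependence on $N$.

Second, we show that the dependence on $N$ can also be removed in the computational model of [7]. Given better-response oracles, an $\epsilon$-PNE can be learned in polynomial time from $O((d+\log(1/\delta))\epsilon^{-3}\log^2(2/\epsilon))$ samples (Theorem 4.2).

Third, we give lower bounds. The lower bound in (2) follows directly from the one for agnostic learning (Proposition 5.1). We also show that the sum in (1) is unavoidable for any guarantee that covers all equilibria of the empirical game (Proposition 5.2). Thus (2) needs a different algorithm, and cannot follow from a sharper analysis of empirical equilibria.

## 2 Problem definition

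We first recall the notions and standard facts that we need, and then describe the game.

**Game theory.** A profile $\mathbf f=(f_1,\dots,f_N)$ specifies a strategy for each player, and $\mathbf f_{-i}$ omits the strategy of player $i$. A strategy $g$ is an *$\epsilon$-better response* of player $i$ if $\pi_i(g,\mathbf f_{-i})\ge\pi_i(\mathbf f)+\epsilon$, where $\pi_i$ is her payoff. The profile is an *$\epsilon$-PNE* if no player can gain more than $\epsilon$ by deviating, and a *PNE* if this holds for $\epsilon=0$. We write $\rho(\mathbf f,\mathbf f')$ for the number of players whose strategies differ in $\mathbf f$ and $\mathbf f'$. This is a metric.

**Learning theory.** We identify sets with their indicators. We write $\mathcal D[g]$ for the expectation of $g$ under a distribution $\mathcal D$, and $\mathcal S[g]$ for its average over an i.i.d. sample $\mathcal S$. The $L_1$ distance between $g$ and $g'$ is $\mathcal D[|g-g'|]$. A *trace* of a class of sets on a sample is the intersection of one of its members with the sample. The pseudo-dimension of a real-valued class is the VC dimension of the sets $\{(x,r):h(x)>r\}$, as $h$ ranges over the class. We make the usual measurability assumptions and use the following facts.

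- **(F1)** A class of VC dimension at most $\kappa$ has at most $(es/\kappa)^\kappa$ traces on $s\ge\kappa$ points [3].
- **(F2)** Suppose a class has at most $\Pi$ traces on any $2s$ points, and $|\mathcal S|=s$. The probability that some member $E$ has $\mathcal D[E]>\alpha$ and $\mathcal S[E]\le\alpha/2$ is at most $4\Pi e^{-\alpha s/16}$ [4].
- **(F3)** In a class of VC dimension at most $\kappa$, every $r$-separated subset in $L_1$ has size at most $e(\kappa+1)(2e/r)^\kappa$ [13]. Hence, for $r\le1/2$, the class is covered by $r^{-O(\kappa)}$ sets of diameter at most $2r$.
- **(F4)** If $|g|\le b$, $\mathcal D[g^2]\le\sigma^2$ and $|\mathcal S|=m$, then $|\mathcal S[g]-\mathcal D[g]|\le\sigma\sqrt{2u/m}+2bu/m$ with probability at least $1-2e^{-u}$ (Bernstein's inequality [8]).

### 2.1 Model

A user is a triple $z=(x,y,t)\in\mathcal Z$ consisting of an instance, a real label and a tolerance. Users are drawn from an unknown distribution $\mathcal D$. Player $i\in[N]$ chooses a predictor $h$ from a known class $\mathcal H_i$ of pseudo-dimension $d_i$. We let $d=\max_i d_i$ and assume $1\le d<\infty$.

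Payoffs depend on $h$ only through the set $\{z:|h(x)-y|\le t\}$ of users it satisfies, so we treat this set as the strategy. The resulting class of sets $\mathcal F_i$ has VC dimension at most $10d_i$ [7, Lemma 3.1]. The *load* of a profile on a user is $n_{\mathbf f}(z)=\sum_i f_i(z)$, and the payoffs are

$$
\pi_i(\mathbf f)=\mathcal D\left[\frac{f_i}{1+n_{\mathbf f_{-i}}}\right].
$$

They are nonnegative and sum to at most $1$. The *empirical game* on $\mathcal S$ is obtained by replacing $\mathcal D$ with $\mathcal S$.

Let $H(n)=\sum_{a=1}^n1/a$, and define

$$
\Phi(\mathbf f)=\mathcal D[H(n_{\mathbf f})],\qquad \Phi^{\mathcal S}(\mathbf f)=\mathcal S[H(n_{\mathbf f})].
$$

Since $H(n+1)-H(n)=1/(n+1)$, a unilateral deviation changes $\Phi$ by exactly the deviator's gain. If $\rho(\mathbf f,\mathbf f')\le k$ with $k\ge1$, then the two loads differ by at most $k$ everywhere, so

$$
|H(n_{\mathbf f})-H(n_{\mathbf f'})|\le H(k)\le1+\ln k. \tag{3}
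$$

Throughout, $\epsilon,\delta\in(0,1)$ and

$$
\theta=\frac\epsilon8,\qquad \alpha=\frac{\theta^{3/2}}2,\qquad \kappa=10d+\left\lceil\ln\frac8\delta\right\rceil,\qquad K=\left\lceil\frac{20}{\theta^2}\right\rceil .
$$

Every $\mathcal F_i$ has VC dimension at most $\kappa$, and $8e^{-\kappa}\le\delta$. All $O(\cdot)$ notation hides absolute constants. Different samples drawn by an algorithm are independent. Proofs appear in the appendices.

## 3 Meta algorithm and analysis

Our algorithm has two phases, which remove two different sources of dependence on the other players.

- *Screening* finds an initial profile and a set $I$ of active players, whose size is bounded independently of $N$. Players outside $I$ have no profitable deviation, provided that at most $K$ players move later.
- *Refinement* brings the active players to an approximate equilibrium. Each round allows fewer players to move than the previous one, and uses a larger sample.

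Subsection 3.1 treats the first phase, and Subsections 3.2 and 3.3 treat the second. Subsection 3.4 combines them.

### 3.1 Screening the players

A union bound over the players would cost a factor of $\log N$. We avoid it by exploiting congestion. If many players can satisfy a user, then random play makes that user nearly worthless to everyone. The remaining users are each within reach of few players, so only a few players can earn much from them.

A *list rule* with parameters $(s,L)$ takes a sample of size $s$ and gives each player $i$ a nonempty list of at most $L$ strategies from $\mathcal F_i$. The list is *good* if its union $U$ satisfies $\mathcal D[f\setminus U]\le\alpha$ for all $f\in\mathcal F_i$. Put

$$
R=32\kappa KL,\qquad p=e^{-\alpha s/32}.
$$

The rule is *reliable* if the list of each fixed player is good with probability at least $1-p$, and

$$
4sRp/\theta\le e^{-\kappa}. \tag{4}
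$$

The *trace rule* takes $s=\lceil A\kappa/\theta^2\rceil$ and lists one strategy for each trace of $\mathcal F_i$ on the sample. By (F1), we may take $L=\lfloor(es/\kappa)^\kappa\rfloor$.

**Lemma 3.1.** *For a large enough absolute constant $A$, the trace rule is reliable and $sRL\le\theta^{-O(\kappa)}$. Moreover, for each fixed $i$, with probability at least $1-p$, every $f\in\mathcal F_i$ is within $L_1$ distance $\alpha$ of a member of her list.*

> **Algorithm 1: Screening with a given list rule**
>
> 1. Apply the rule to two samples. Let $\mathcal L_i$ consist of the strategies on the two lists of player $i$, and let $U_i$ be the union of these strategies.
> 2. Let $T$ be the set of users that lie in $U_i$ for fewer than $R$ players $i$.
> 3. Draw a third sample of size $s$. Let $I$ be the set of players $i$ for which $U_i\cap T$ contains a point of this sample.
> 4. Independently for each $i$, draw $f_i^0$ uniformly from $\mathcal L_i$. Return $\mathbf f^0$ and $I$.

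When $N$ is very large, some lists may fail to be good. The next lemma nevertheless applies to all players outside $I$ simultaneously.

**Lemma 3.2.** *Run Algorithm 1 with a reliable rule. Then $|I|\le sR$. With probability at least $1-4e^{-\kappa}$, every profile $\mathbf f$ with $\rho(\mathbf f,\mathbf f^0)\le K$ satisfies*

$$
\pi_i(g,\mathbf f_{-i})\le5\theta\qquad\text{for all }i\notin I\text{ and }g\in\mathcal F_i .
$$

### 3.2 Local uniform convergence in probability

After screening with the trace rule, we apply that rule to one more sample. For $i\in I$, let $\mathcal C_i$ consist of the new list and $f_i^0$. Let $\Omega$ be the finite set of profiles with $f_i\in\mathcal C_i$ for $i\in I$ and $f_i=f_i^0$ for $i\notin I$. By Lemmas 3.1 and 3.2,

$$
\sum_{i\in I}|\mathcal C_i|\le\theta^{-O(\kappa)}. \tag{5}
$$

In this subsection and the next, $\Omega$ is fixed.

We will need to estimate the potential only near the current profile. A union bound based on (5) would lose a factor of $\log(1/\theta)$. However, at an approximate equilibrium only $O(1/r)$ players can earn $r$ by deviating, because payoffs sum to at most $1$. Chaining turns this observation into a bound whose leading term has no such factor.

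**Lemma 3.3.** *Let $k\ge16$ be an integer and let $V=\kappa k\ln k$. Fix $\mathbf f\in\Omega$ at which no player gains more than $\theta k$ by a deviation within $\Omega$. With probability at least $1-e^{-\kappa k}$ over a sample $\mathcal S$ of size $m$, every $\mathbf f'\in\Omega$ with $\rho(\mathbf f,\mathbf f')\le k$ satisfies*

$$
\Big|\big(\Phi^{\mathcal S}(\mathbf f')-\Phi^{\mathcal S}(\mathbf f)\big)-\big(\Phi(\mathbf f')-\Phi(\mathbf f)\big)\Big|
\le C\ln k\left(\sqrt{\frac Vm}+\frac{V\ln^2(1/\theta)}m\right), \tag{6}
$$

*where $C$ is an absolute constant.*

### 3.3 Refining an approximate equilibrium

Suppose that changing a strategy costs $\lambda$ per player. The largest net increase in potential available from $\mathbf f$ is

$$
G_\lambda(\mathbf f)=\max_{\mathbf f'\in\Omega}\big\{\Phi(\mathbf f')-\Phi(\mathbf f)-\lambda\rho(\mathbf f,\mathbf f')\big\}\ge0 .
$$

In particular, no player gains more than $\lambda+G_\lambda(\mathbf f)$ by a deviation within $\Omega$.

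A small increase in $\lambda$ rules out all moves that involve many players. We can then optimize over the remaining moves empirically.

**Lemma 3.4.** *Let $\mathbf f\in\Omega$, $\lambda\ge0$, $\gamma>0$ and $k\ge1$. Suppose $G_\lambda(\mathbf f)\le\gamma$, and put $\lambda'=\lambda+\gamma/k$. Let $\hat{\mathbf f}$ maximize $\Phi^{\mathcal S}(\mathbf f')-\lambda'\rho(\mathbf f,\mathbf f')$ over the ball $\{\mathbf f'\in\Omega:\rho(\mathbf f,\mathbf f')\le k\}$. If the left side of (6) is at most $\xi$ throughout this ball, then $G_{\lambda'}(\hat{\mathbf f})\le2\xi$.*

The estimation error $\xi$ grows roughly like $\sqrt k$, whereas the penalty for moving $k$ players grows like $k$. This difference lets us shrink $k$ geometrically while keeping both the total sample size and the final penalty small.

### 3.4 Learning an $\epsilon$-PNE with the optimal sample size

Let $\tau$ be the least integer with $8^\tau\ge\theta^{-1}\ln(1/\theta)$. Put

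$$
\lambda_j=\theta(1+2^{-j}),\qquad m_j=\lceil B\kappa\,2^{-j}\theta^{-2}\rceil,
$$

where $B$ is a large enough absolute constant.

> **Algorithm 2: Approximate PNE via screening and refinement**
>
> 1. Run Algorithm 1 with the trace rule, and construct $\Omega$ as in Subsection 3.2. Set $\mathbf f=\mathbf f^0$.
> 2. For $j=\tau,\tau-1,\dots,1$: draw a sample $\mathcal S$ of size $m_j$, and replace $\mathbf f$ by a maximizer of $\Phi^{\mathcal S}(\mathbf f')-\lambda_{j-1}\rho(\mathbf f,\mathbf f')$ over all $\mathbf f'\in\Omega$ with $\rho(\mathbf f,\mathbf f')\le16^j$.
> 3. Return $\mathbf f$.

**Theorem 3.5.** *For every $N$, all classes $\mathcal H_1,\dots,\mathcal H_N$ of pseudo-dimension at most $d$, and every distribution $\mathcal D$, Algorithm 2 uses*

$$
O\left(\frac{d+\log(1/\delta)}{\epsilon^2}\right)
$$

*samples and returns an $\epsilon$-PNE with probability at least $1-\delta$.*

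## 4 Polynomial time with better-response oracles

Algorithm 2 searches over joint moves of many players. We now restrict ourselves to the computational model of [7]. Each player has an oracle that takes a profile, a sample of size $m$ and a number $\eta>0$. In time $\mathrm{poly}(1/\eta,m,N)$, it returns an $\eta$-better response in the empirical game or reports that none exists. We are given some initial profile, and strategies can be evaluated in polynomial time.

To screen the players efficiently we use the *greedy rule*, with $s=\lceil A\kappa\alpha^{-2}\ln(1/\theta)\rceil$. Each list starts with an arbitrary strategy. We repeatedly add a strategy that covers the largest number of still uncovered sample points, counted with multiplicity, as long as this number exceeds $\alpha s/2$. Thus we may take $L=\lfloor2/\alpha\rfloor+1$.

**Lemma 4.1.** *For a large enough absolute constant $A$, the greedy rule is reliable. Given the oracles, it runs in time $\mathrm{poly}(N,\kappa,1/\epsilon)$.*

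> **Algorithm 3: Approximate PNE via screening and better responses**
>
> 1. Run Algorithm 1 with the greedy rule. Set $\mathbf f=\mathbf f^0$.
> 2. Repeat at most $M=\lceil4\theta^{-1}\ln(1/\theta)\rceil$ times: draw a sample of size $m=\lceil B\kappa\theta^{-2}\ln(1/\theta)\rceil$. If some player in $I$ has a $3\theta$-better response on it, let one such player adopt it. Otherwise stop.
> 3. Return $\mathbf f$.

**Theorem 4.2.** *For a large enough absolute constant $B$, Algorithm 3 returns an $\epsilon$-PNE with probability at least $1-\delta$. It runs in time $\mathrm{poly}(N,d,1/\epsilon,\log(1/\delta))$ and uses*

$$
O\left(\frac{d+\log(1/\delta)}{\epsilon^3}\log^2\frac2\epsilon\right)
$$

*samples.*

For equal dimensions and constant $\delta$, this improves on (1) once $N$ exceeds a constant times $\epsilon^{-1}\log(2/\epsilon)$.

## 5 Lower bounds

We first show that Theorem 3.5 is optimal, and then show that solving the empirical game does not attain it.

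### 5.1 Arbitrary algorithms

**Proposition 5.1.** *Let $N,d\ge1$, and let $\epsilon$ and $\delta$ be smaller than a suitable absolute constant. There are $N$ classes of pseudo-dimension at most $d$ for which any algorithm that returns an $\epsilon$-PNE with probability at least $1-\delta$ under every distribution needs $\Omega((d+\log(1/\delta))/\epsilon^2)$ samples.*

Together with Theorem 3.5, this proves (2).

### 5.2 Equilibria of the empirical game

In an empirical PNE, many small players may each overfit by an amount that is harmless to them. Their errors can add up and mislead a large player who competes with all of them.

**Proposition 5.2.** *Let $N\ge2$, $d\ge1$, $\epsilon\le1/64$ and $P=(N-1)d$. There is an $N$-player game with pseudo-dimensions at most $d$ that has the following property. For every sample size $m\le P/(64\epsilon)^2$, with probability at least $1-e^{-\min(m,P)/4608}$, no PNE of the empirical game is an $\epsilon$-PNE.*

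## 6 Discussion

In the model of [7], competition has no statistical cost beyond a constant factor. A market with any number of players can be brought to an approximate pure equilibrium with as much data as its most complex player needs, in the worst case, to learn alone. The proof uses the sharing rule in two ways: total payoff is bounded, and a user satisfied by many players is worth little to each of them.

We have not settled the computational question. Algorithm 2 has the optimal sample size, but its running time is not polynomial in $d$ and $1/\epsilon$. Algorithm 3 is polynomial and its sample size is independent of $N$, but it pays an extra factor of $\epsilon^{-1}\log^2(2/\epsilon)$. Whether better-response oracles suffice to attain (2) in polynomial time remains open.

## A Proof of Lemma 3.2

The following claim identifies a small set of players whose lists are the only ones that need to be good. It is used only in the analysis.

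**Claim A.1.** *For every measurable $W\subseteq\mathcal Z$ there are a set $J$ of at most $2R\,\mathcal D[W]/\theta$ players and strategies $g_j\in\mathcal F_j$, $j\in J$, with the following property. If $W'$ is the set of points of $W$ that lie in at least $2R$ of the $g_j$, then*

$$
\mathcal D[f\cap(W\setminus W')]\le\theta\qquad\text{for all }i\notin J\text{ and }f\in\mathcal F_i .
$$

**Proof of Claim A.1.** Start with $J=\emptyset$. As long as some $i\notin J$ and $f\in\mathcal F_i$ violate the inequality, add $i$ to $J$, set $g_i=f$, and update $W'$. Each step increases

$$
\mathcal D\Big[\mathbf 1_W\cdot\min\Big\{2R,\sum_{j\in J}g_j\Big\}\Big]
$$

by more than $\theta$. This quantity never exceeds $2R\,\mathcal D[W]$. ∎

**Proof of Lemma 3.2.** Each point of the third sample that lies in $T$ contributes fewer than $R$ players to $I$. Hence $|I|\le sR$. We prove the second assertion in four steps.

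*Step 1 – One round of lists.* Fix $W$, take $J$, $g_j$ and $W'$ from Claim A.1, and apply the list rule to an independent sample. Let $\tilde U_j$ be the union of the resulting list of player $j$. By (4), all players in $J$ have good lists except with probability $2Rp/\theta\le e^{-\kappa}$.

Let $W^+$ be the set of points of $W'$ that lie in $\tilde U_j$ for fewer than $R$ players $j\in J$. Every point of $W^+$ lies in more than $R$ of the sets $g_j\setminus\tilde U_j$. If the lists of $J$ are good, it follows that

$$
\mathcal D[W^+]\le\frac{\alpha|J|}R\le\frac{2\alpha}\theta\,\mathcal D[W]=\sqrt\theta\,\mathcal D[W]. \tag{7}
$$

When the sample is one of the first two samples of Algorithm 1, we have $\tilde U_j\subseteq U_j$, and so

$$
W\cap T\subseteq(W\setminus W')\cup W^+. \tag{8}
$$

*Step 2 – Two rounds of lists.* Apply Step 1 to $W_1=\mathcal Z$ and the first sample, obtaining $J_1$ and $W_2=W_1^+$. Conditional on the first sample, apply it to $W_2$ and the second sample, obtaining $J_2$ and $W_3=W_2^+$.

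With probability at least $1-2e^{-\kappa}$, the first lists of $J_1$ and the second lists of $J_2$ are all good. Assume that they are. Then (7) gives $\mathcal D[W_3]\le\theta$, and (8) gives

$$
T\subseteq(W_1\setminus W_1')\cup(W_2\setminus W_2')\cup W_3 .
$$

Consequently, $\mathcal D[f\cap T]\le3\theta$ for all $i\notin J_1\cup J_2$ and $f\in\mathcal F_i$.

*Step 3 – Finding the active players.* Call player $i$ *exposed* if $\mathcal D[f\cap T]>3\theta$ for some $f\in\mathcal F_i$. By Step 2, every exposed player belongs to $J_1\cup J_2$. Thus there are at most $4R/\theta$ of them, and each has a good list. Each exposed player therefore satisfies $\mathcal D[U_i\cap T]>3\theta-\alpha\ge2\theta$.

The third sample places all exposed players in $I$, except with probability at most

$$
(4R/\theta)e^{-2\theta s}\le4Rp/\theta\le e^{-\kappa}.
$$

*Step 4 – Congestion.* Condition on the samples and fix $z\notin T$. At least $R$ players have a strategy in $\mathcal L_i$ that contains $z$, and $|\mathcal L_i|\le2L$. Hence $n_{\mathbf f^0}(z)$ is a sum of independent Bernoulli variables with mean $\mu\ge R/(2L)=16\kappa K$. By the Chernoff bound,

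$$
\Pr\big(n_{\mathbf f^0}(z)<2K\big)\le e^{-\mu/8}\le e^{-2\kappa K}\le\theta e^{-\kappa}.
$$

Let $E=\{z:n_{\mathbf f^0}(z)<2K\}$. By Fubini's theorem and Markov's inequality, $\mathcal D[E\setminus T]\le\theta$ except with probability $e^{-\kappa}$.

Assume that none of the four exceptional events occurs, and take $i\notin I$ and $g\in\mathcal F_i$. Since $i$ is not exposed, $\mathcal D[g\cap E]\le4\theta$. If $\rho(\mathbf f,\mathbf f^0)\le K$, then outside $E$ we have

$$
1+n_{\mathbf f_{-i}}\ge n_{\mathbf f}\ge n_{\mathbf f^0}-K\ge K .
$$

Therefore $\pi_i(g,\mathbf f_{-i})\le4\theta+1/K\le5\theta$. ∎

## B Omitted proofs

**Proof of Lemma 3.1.** By (F1), the class $\{f\triangle g:f,g\in\mathcal F_i\}$ has at most $\Pi=(2es/\kappa)^{2\kappa}$ traces on $2s$ points. Each $f\in\mathcal F_i$ agrees on the sample with some $g$ on the list. By (F2), all such pairs satisfy $\mathcal D[f\triangle g]\le\alpha$, except with probability $4\Pi e^{-\alpha s/16}$. In that case the list is good.

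Now $\alpha s\ge A\kappa/(2\sqrt\theta)$. On the other hand, the logarithms of $4\Pi$ and of $4sRe^\kappa/\theta$ are both $O(\kappa\ln(A/\theta))$, with a constant independent of $A$. For large enough $A$, both logarithms are at most $\alpha s/32$ for every $\theta\le1/8$. This gives failure probability at most $p$, and it gives (4). Once $A$ is fixed, $\ln(sRL)=O(\kappa\ln(1/\theta))$. ∎

**Proof of Lemma 3.3.** Put $w=1/(1+n_{\mathbf f})$ and

$$
\mathcal G=\{0\}\cup\{gw:i\in I,\ g\in\mathcal C_i\}.
$$

*Step 1 – Single strategies.* We claim that for every $0<r\le1/2$, the class $\mathcal G$ is covered by $(k/r)^{O(\kappa)}$ cells of $L_1$ diameter at most $2r$.

If $r\le2\theta k$, then $1/\theta\le2k/r$, and by (5) we may use singletons.

Suppose $r>2\theta k$. Call $i\in I$ *large* if $\mathcal D[gw]>r$ for some $g\in\mathcal C_i$. Since $w\le1/(1+n_{\mathbf f_{-i}})$, a large player earns more than $r$ by deviating to $g$. By hypothesis her current payoff exceeds $r-\theta k>r/2$, so there are at most $2/r$ large players. By (F3) and $w\le1$, the functions belonging to each large player are covered by $r^{-O(\kappa)}$ cells. All other functions are within distance $r$ of $0$ and form one more cell. This proves the claim.

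*Step 2 – Joint moves.* For $\mathbf f'\in\Omega$ with $\rho(\mathbf f,\mathbf f')\le k$, let

$$
q_{\mathbf f'}=H(n_{\mathbf f'})-H(n_{\mathbf f}),
$$

and let $\mathcal Q$ be the class of these functions. The left side of (6) equals $|\mathcal S[q_{\mathbf f'}]-\mathcal D[q_{\mathbf f'}]|$. By (3), every function in $\mathcal Q$ is bounded in absolute value by $b=H(k)$.

If $\mathbf f'$ and $\mathbf f''$ are two such profiles, then $1+\min(n_{\mathbf f'},n_{\mathbf f''})\ge(1+n_{\mathbf f})/(k+1)$. Hence

$$
|q_{\mathbf f'}-q_{\mathbf f''}|\le\frac{|n_{\mathbf f'}-n_{\mathbf f''}|}{1+\min(n_{\mathbf f'},n_{\mathbf f''})}\le(k+1)\,w\,|n_{\mathbf f'}-n_{\mathbf f''}|. \tag{9}
$$

Padding with zeros if necessary, we can write

$$
w\,(n_{\mathbf f'}-n_{\mathbf f})=\sum_{a=1}^k(\phi_a-\psi_a),\qquad\phi_a,\psi_a\in\mathcal G .
$$

Thus each profile is described by a tuple of $2k$ elements of $\mathcal G$, and this tuple determines $q_{\mathbf f'}$. If two tuples lie coordinatewise in the same cells from Step 1, then (9) gives

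$$
\mathcal D[|q_{\mathbf f'}-q_{\mathbf f''}|]\le(k+1)\cdot2k\cdot2r\le8k^2r .
$$

Take $r=4^{-\ell}/(8k^2)$ and keep one profile for each sequence of cells that occurs. For every $\ell\ge0$, this yields a $4^{-\ell}$-net $\mathcal Q_\ell\subseteq\mathcal Q$ in $L_1$ with

$$
\ln|\mathcal Q_\ell|=O(V(\ell+1)). \tag{10}
$$

Also, (5) gives $\ln|\mathcal Q|\le2k\ln|\mathcal G|=O(V\ln(1/\theta))$. For $\ell_*=\lceil\ln(1/\theta)\rceil$ we may therefore take $\mathcal Q_{\ell_*}=\mathcal Q$, and (10) still holds.

*Step 3 – Chaining.* For $q\in\mathcal Q$, let $q_\ell$ be a nearest element of $\mathcal Q_\ell$, with $q_{\ell_*}=q$ and $q_{-1}=0$. Then

$$
q=\sum_{\ell=0}^{\ell_*}(q_\ell-q_{\ell-1}).
$$

Each difference is bounded by $2b$. For $\ell\ge1$ its $L_1$ norm is at most $5\cdot4^{-\ell}$. Its second moment is therefore at most $10b^24^{-\ell}$, and this bound also holds for $\ell=0$.

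By (10), there are $e^{O(V(\ell+1))}$ possible differences at level $\ell$. Apply (F4) to each of them, with $u$ a large enough constant multiple of $V(\ell+1)$. Except with probability $e^{-V(\ell+2)}$, all differences at level $\ell$ have estimation error

$$
O\left(b\,2^{-\ell}\sqrt{\frac{V(\ell+1)}m}+\frac{bV(\ell+1)}m\right).
$$

Summing over $\ell\le\ell_*$ and using $b=O(\ln k)$ gives (6). The total failure probability is at most $e^{-V}\le e^{-\kappa k}$. ∎

**Proof of Lemma 3.4.** For $\mathbf f'\in\Omega$, let

$$
\Psi(\mathbf f')=\Phi(\mathbf f')-\Phi(\mathbf f)-\lambda'\rho(\mathbf f,\mathbf f').
$$

If $\rho(\mathbf f,\mathbf f')>k$, then

$$
\Psi(\mathbf f')\le\gamma-\frac\gamma k\,\rho(\mathbf f,\mathbf f')<0=\Psi(\mathbf f).
$$

The maximum of $\Psi$ over all of $\Omega$ is thus attained in the ball. On the ball, $\Psi$ is within $\xi$ of its empirical version, which $\hat{\mathbf f}$ maximizes. Hence $\Psi(\mathbf f')\le\Psi(\hat{\mathbf f})+2\xi$ for every $\mathbf f'\in\Omega$. By the triangle inequality,

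$$
\Phi(\mathbf f')-\Phi(\hat{\mathbf f})\le2\xi+\lambda'\big(\rho(\mathbf f,\mathbf f')-\rho(\mathbf f,\hat{\mathbf f})\big)\le2\xi+\lambda'\rho(\hat{\mathbf f},\mathbf f').\qquad∎
$$

**Proof of Theorem 3.5.** The algorithm uses at most $4s+B\kappa\theta^{-2}+\tau=O(\kappa/\theta^2)$ samples.

With probability at least $1-4e^{-\kappa}$, the conclusion of Lemma 3.2 holds. The sample used to construct $\Omega$ is independent of $I$. By Lemma 3.1 and (4), except with probability $|I|p\le e^{-\kappa}$, every strategy of every $i\in I$ is within $L_1$ distance $\alpha$ of a member of $\mathcal C_i$. Condition on these events.

*The invariant.* We show that the current profile satisfies

$$
G_{\lambda_j}(\mathbf f)\le\theta\,8^j \tag{11}
$$

before round $j$, and that the output satisfies (11) with $j=0$.

For $j=\tau$, inequality (3) and $\lambda_\tau\ge\theta$ give

$$
G_{\lambda_\tau}(\mathbf f^0)\le\sup_{k>0}\,(1+\ln k-\theta k)=\ln(1/\theta)\le\theta\,8^\tau .
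$$

Suppose (11) holds for some $j\ge1$, and put $k=16^j$. No player gains more than $\lambda_j+\theta8^j\le\theta k$ within $\Omega$. The sample of round $j$ is independent of $\mathbf f$, so Lemma 3.3 applies with $V/m_j=O(j\,32^j\theta^2/B)$. Except with probability $e^{-\kappa16^j}$, the estimation error on the ball is at most

$$
\xi=O\left(\frac{j^{3/2}32^{j/2}\,\theta}{\sqrt B}+\frac{j^2\,32^j\,\theta^2\ln^2(1/\theta)}B\right).
$$

The first term is $O(\theta8^j/\sqrt B)$, because $\sqrt{32}<8$. For the second term, the minimality of $\tau$ gives $8^\tau\le8\theta^{-1}\ln(1/\theta)$. Hence

$$
j^2\,4^j\,\theta\ln^2(1/\theta)=O\big(\theta^{1/3}\ln^{14/3}(1/\theta)\big)=O(1),
$$

and the second term is $O(\theta8^j/B)$. The implied constants do not depend on $B$, so for large enough $B$ we have $2\xi\le\theta8^{j-1}$.

Apply Lemma 3.4 with $\gamma=\theta8^j$. Since $\lambda_j+\gamma/k=\lambda_{j-1}$, we obtain (11) for $j-1$. The probability that some round fails is at most $\sum_{j\ge1}e^{-\kappa16^j}\le e^{-\kappa}$.

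*Players in $I$.* The output satisfies $G_{2\theta}(\mathbf f)\le\theta$, so no player gains more than $3\theta$ within $\Omega$. Replacing a strategy by one at $L_1$ distance at most $\alpha$ changes its payoff by at most $\alpha$. Thus no $i\in I$ gains more than $3\theta+\alpha<\epsilon$ by any deviation in $\mathcal F_i$.

*Players outside $I$.* Using $\ln x\le\sqrt x$, we get

$$
\rho(\mathbf f,\mathbf f^0)\le\sum_{j=1}^\tau16^j\le\frac{16}{15}\big(8\theta^{-1}\ln(1/\theta)\big)^{4/3}\le\frac{256}{15}\,\theta^{-2}\le K .
$$

By Lemma 3.2, no $i\notin I$ gains more than $5\theta<\epsilon$.

The total failure probability is at most $6e^{-\kappa}\le\delta$. ∎

**Proof of Lemma 4.1.** When the rule stops, the union $U$ of the list satisfies $\mathcal S[f\setminus U]\le\alpha/2$ for all $f\in\mathcal F_i$. The sets $f\setminus(g_1\cup\dots\cup g_L)$, with $f,g_1,\dots,g_L\in\mathcal F_i$, have at most $\Pi=(2es/\kappa)^{\kappa(L+1)}$ traces on $2s$ points. By (F2), the list is good except with probability $4\Pi e^{-\alpha s/16}$.

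The logarithms of $4\Pi$ and of $4sRe^\kappa/\theta$ are $O(\kappa\alpha^{-1}\ln(A/\theta))$, with a constant independent of $A$, whereas $\alpha s\ge A\kappa\alpha^{-1}\ln(1/\theta)$. For large enough $A$ both logarithms are at most $\alpha s/32$, so the rule is reliable.

To implement a greedy step, we use the fact that a best response maximizes a weighted accuracy, as noted in [9]. Fix any $\mathbf f_{-i}$, and form a new sample by repeating each uncovered point $z$ exactly $1+n_{\mathbf f_{-i}}(z)$ times. This sample has some size $m'\le Ns$. On it, the payoff of a strategy is the number of uncovered points it contains, divided by $m'$. Every strict improvement is therefore a $1/(Ns)$-better response, and at most $s+1$ oracle calls find a maximizer. ∎

**Proof of Theorem 4.2.** The number of samples is at most $3s+Mm=O(\kappa\theta^{-3}\ln^2(1/\theta))$. The running time is polynomial by Lemma 4.1. The conclusion of Lemma 3.2 holds with probability at least $1-4e^{-\kappa}$, and $|I|\le sR=(\kappa/\theta)^{O(1)}$.

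Fix a round and a player $i\in I$, and condition on the current profile $\mathbf f$. The functions $g/(1+n_{\mathbf f_{-i}})$, for $g\in\mathcal F_i$, take values in $[0,1]$ and have at most $(2em/\kappa)^\kappa$ restrictions to any $2m$ points. By the Vapnik–Chervonenkis inequality, in the form of [7, Lemma 3.4] with the other players' strategies fixed, their empirical means are all within $\theta$ of their expectations, except with probability

$$
4(2em/\kappa)^\kappa e^{-\theta^2m/8}.
$$

For large enough $B$, the sum of these probabilities over the at most $|I|M$ pairs of a player and a round is at most $e^{-\kappa}$.

If all the estimates are accurate, each move increases $\Phi$ by at least $\theta$. After $M$ moves, (3) would give $\theta M\le1+\ln M$. This is impossible, since

$$
1+\ln M\le1+3\ln(1/\theta)<4\ln(1/\theta)\le\theta M .
$$

The algorithm therefore stops in a round where no player in $I$ has an empirical $3\theta$-better response. No such player can gain more than $5\theta<\epsilon$ under $\mathcal D$. Since $M\le K$, Lemma 3.2 gives the same bound for the players outside $I$. The total failure probability is at most $5e^{-\kappa}\le\delta$. ∎

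**Proof of Proposition 5.1.** Take instances in $[d]$, labels in $\{0,1\}$ and tolerance $0$. Let $\mathcal H_1=\{0,1\}^{[d]}$, and let every other player have only the constant predictor $2$, which is never accurate. The payoff of player 1 is then one minus her classification error. An $\epsilon$-PNE thus provides a classifier with excess error at most $\epsilon$ in a class of VC dimension $d$.

For small enough $\epsilon$ and $\delta$, finding such a classifier with probability $1-\delta$ requires $\Omega((d+\log(1/\delta))/\epsilon^2)$ samples [3, Theorem 5.2]. The proof of that bound averages over a prior on distributions, so it covers randomized learners as well. ∎

**Proof of Proposition 5.2.** Let $X=\{2,\dots,N\}\times[d]$, so that $|X|=P$, and let $\star$ be one further instance. All tolerances equal $1$. With probability $\eta=(3-8\epsilon)/7$, the user has instance $\star$ and label $1$. Otherwise his instance is uniform in $X$ and his label is independently uniform in $\{-1,1\}$.

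Player $i\ge2$ chooses a value in $\{-2,2\}$ at each instance in $\{i\}\times[d]$, and predicts $5$ elsewhere. She is thus accurate for exactly one label at each of her $d$ instances. Player 1 has two predictors:

- $h_X$ predicts $0$ on $X$ and $5$ at $\star$;
- $h_\star$ predicts $5$ on $X$ and $0$ at $\star$.

All pseudo-dimensions are at most $d$. Whatever the others do, $h_X$ earns $\frac34(1-\eta)=\eta+2\epsilon$ and $h_\star$ earns $\eta$. Every $\epsilon$-PNE therefore uses $h_X$.

For $x\in X$, let $\sigma_x$ be the sum of the sampled labels at $x$. Both predictors of player 1 treat the two labels alike. So in an empirical PNE, each player $i\ge2$ matches a majority label at each of her instances. The empirical advantage of $h_X$ over $h_\star$ is then

$$
Y=\frac34\,\mathcal S[x\in X]-\mathcal S[x=\star]-\frac1{4m}\sum_{x\in X}|\sigma_x| .
$$

It suffices to show that $Y<0$ with the stated probability.

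Put $\mu=m(1-\eta)/P\ge m/(2P)$. Then $\mathbb E\sigma_x^2=\mu$ and $\mathbb E\sigma_x^4\le\mu+3\mu^2$. By Hölder's inequality,

$$
\mathbb E|\sigma_x|\ge\frac{(\mathbb E\sigma_x^2)^{3/2}}{(\mathbb E\sigma_x^4)^{1/2}}\ge\frac\mu{\sqrt{1+3\mu}}\ge\frac12\min\{\mu,\sqrt\mu\}.
$$

Let $v=\min\{1,\sqrt{P/m}\}$. The assumptions give $\epsilon\le v/64$, so

$$
\mathbb EY\le2\epsilon-\frac v{16}\le-\frac v{32}.
$$

Changing one sample point changes $Y$ by at most $3/m$. McDiarmid's inequality [8] now yields

$$
\Pr(Y\ge0)\le\exp\left(-\frac{2m}9\Big(\frac v{32}\Big)^2\right)=e^{-\min(m,P)/4608}.\qquad∎
$$
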